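\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\um}{\underline{u}}
\newcommand{\avg}{-\!\!\!\!\!\!\int}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Dynamical instability of singular solutions to Gelfand type problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the flow $u_t-\Delta u=\lambda g(u)$ issued from a singular steady state, when $g$ is the exponential or a supercritical power. First, below the Joseph--Lundgren dimension, we show that the minimal solution leaves the steady state at once and is classical for all positive times. No symmetry and no knowledge of the singular profile are needed, and for steady states of finite energy the interior singular set is arbitrary. Secondly, in higher dimensions we bound the size of the singular set of a steady state that the flow does not leave. Finally, we show that instability can fail for other convex nonlinearities, in every dimension $N\ge3$.
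\end{abstract}

\maketitle

\section{Introduction}
This paper deals with singular solutions of the Gelfand type problem
\begin{equation}\label{E}
-\Delta U=\lambda g(U)\;\;\mbox{in }\Om,\qquad U=0\;\;\mbox{on }\p\Om,
\end{equation}
and with their evolution under the associated heat flow
\begin{equation}\label{P}
u_t-\Delta u=\lambda g(u)\;\;\mbox{in }\Om\times(0,\infty),\qquad u=0\;\;\mbox{on }\p\Om,\qquad u(0)=U.
\end{equation}
Here $\Om\subset\R^N$ is a smooth bounded domain, $N\ge3$, $\lambda>0$ and
\begin{equation}\label{g}
g(s)=e^s,\qquad\mbox{or}\qquad g(s)=(1+s)^p\;\;\mbox{with }p>\frac{N+2}{N-2}.
\end{equation}

Let $\delta(x)={\rm dist}(x,\p\Om)$. As in \cite{BCMR}, a {\it weak solution} of \eqref{E} is a function $0\le U\in L^1(\Om)$ with $g(U)\delta\in L^1(\Om)$ and
$$-\int_\Om U\Delta\zeta=\lambda\int_\Om g(U)\zeta,\qquad\forall\;\zeta\in C^2(\overline\Om),\;\;\zeta|_{\p\Om}=0.$$
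Its {\it singular set} $\Sigma$ consists of the points of $\Om$ near which $U$ is not bounded. A solution of \eqref{P} is a measurable function $u\ge0$ such that, for all $t>0$,
$$u(t)=S(t)U+\lambda\int_0^tS(t-s)g(u(s))\,ds<\infty\quad\mbox{a.e. in }\Om,$$
where $S(t)$ is the Dirichlet heat semigroup. The steady state $U$ is such a solution, and monotone iteration produces a {\it minimal solution} $\um\le U$. We call $U$ {\it dynamically unstable} if $\um\not\equiv U$. Note that no perturbation is involved: \eqref{P} then has two solutions with the same initial datum.

\medskip
Set $\sigma=1$ for the exponential and $\sigma=\frac p{p-1}$ for the power. The Joseph--Lundgren dimension is
$$N_*=2+4\sigma+4\sqrt\sigma.$$
Thus $N<N_*$ means $N\le9$ in the first case, and that $p$ is below the Joseph--Lundgren exponent in the second. Dynamical instability was first found by Ni \& Sacks \cite{NS}, for a radial solution of $-\Delta U=U^{N/(N-2)}$. Since then, the following results have been obtained.
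\begin{itemize}
\item[(a)] Galaktionov \& V\'azquez \cite{GV} proved that the explicit singular solutions, $-2\ln|x|$ in the unit ball and $c|x|^{-2/(p-1)}$ in $\R^N$, become bounded instantly if $N<N_*$. See also \cite{PV}.
\item[(b)] Hisa \& Miyamoto \cite{HM} extended this to the radial singular solution in $\R^N$ for a wide class of nonlinearities. Radial results in the plane are in \cite{IRT,FIRT}.
\item[(c)] For the critical power in $\R^N$, Pisante \cite{Pi} constructed a solution that is smooth for $t>0$ when $\Sigma$ is finite, and obtained a weaker statement when $\Sigma$ is compact.
\end{itemize}

The condition $N<N_*$ is sharp. Indeed, for $N\ge N_*$ the explicit singular solution of \eqref{E} in the ball is the extremal solution \cite{BV}, and extremal solutions satisfy $\um\equiv U$ (see section 2). On the other hand, the smoothing results above concern isolated singularities with a known profile. Problem \eqref{E} has many other singular solutions (see for instance \cite{Pa1,R}), and no description of a general one is available. To our knowledge, the following question was open: {\it For $N<N_*$, is an arbitrary singular solution of \eqref{E} dynamically unstable, and does the flow smooth it out?}

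\medskip
We answer it affirmatively under the assumption
\begin{itemize}
\item[$(H)$] $U\in H^1_{loc}(\Om)$, or $U$ is bounded near $\p\Om$, or $\Om$ is star-shaped.
\end{itemize}

\begin{thm}\label{t1}
Let $g$ be as in \eqref{g} and $N<N_*$. Let $U$ be a weak solution of \eqref{E} satisfying $(H)$, with $\Sigma\ne\emptyset$. Then $U$ is dynamically unstable. More precisely, $\um$ is bounded and classical on $\overline\Om\times[t_0,\infty)$ for every $t_0>0$, $\um(t)\to U$ in $L^1(\Om)$ as $t\to0$, and $\um(t)$ decreases to the minimal solution of \eqref{E} as $t\to\infty$.
\end{thm}

In higher dimensions, a large singular set still forces instability.

\begin{thm}\label{t2}
Let $g$ be as in \eqref{g} and $N\ge N_*$. Let $U$ be a weak solution of \eqref{E} satisfying $(H)$. If the Hausdorff dimension of $\Sigma$ is larger than $N-N_*$, then $U$ is dynamically unstable.
\end{thm}

For $g=e^s$, the bound $\dim\Sigma\le N-10$ was proved by K.~Wang \cite{W} for solutions whose linearized operator is nonnegative. We make no assumption on the linearized operator. Our theorems do not cover solutions that are singular only at the boundary, nor solutions outside $H^1_{loc}$ whose singularities reach the boundary of a domain that is not star-shaped.

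\medskip
By Cabr\'e, Figalli, Ros-Oton \& Serra \cite{CFRS}, extremal solutions are bounded for $N\le9$ for all positive, increasing, convex and superlinear nonlinearities. One might expect Theorem \ref{t1} to hold in the same generality. It does not.

\begin{thm}\label{t3}
For every $N\ge3$ there exist a ball $\Om$, a smooth increasing convex function $g(s)\ge e^s$, and a radial weak solution $U\in H^1_0(\Om)$ of \eqref{E} with $\lambda=1$, such that $\Sigma=\{0\}$ and $\um\equiv U$.
\end{thm}

The proof of Theorems \ref{t1} and \ref{t2} goes as follows. If $\um\equiv U$, the bounded approximations of $\um$ remain near $U$ for a unit time. The more unstable their linearization is, the closer to $U$ they must be, and the relation is exponential. They therefore inherit the growth of the averages of $U$ at singular points, which we show is at least the scale invariant one. This is confronted with an integral estimate of stability type.

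Several tools are borrowed. The test functions in the integral estimate are those of Crandall \& Rabinowitz \cite{CR} and Farina \cite{Fa}. The logarithmic test function of Lemma \ref{amp} is due to Cabr\'e \& Martel \cite{CM}, and the weighted energy of section 3 is of Giga--Kohn type \cite{GK}. Playing Jensen's inequality for averages against a stability estimate is the technique used in \cite{WY,GHYZ} to rule out solutions that are stable at infinity.

\medskip
We write $B_\rho(x)$ for the open ball, $\|\cdot\|_q$ for the norm of $L^q(\Om)$, and a barred integral for a mean value. The positive constants $c,C$ may change at each occurrence. They may depend on $U$ and the other fixed data, but never on the approximation parameters $\e$ and $j$. Section 2 constructs the approximations, and section 3 studies them at singular points. Theorems \ref{t1} and \ref{t2} are proved in section 4, and Theorem \ref{t3} in section 5.

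\section{Approximation of the minimal solution of \eqref{P}}
In sections 2--4, $g$ is as in \eqref{g} and $U$ is a fixed weak solution. With $b=g'/g'(0)$, we have on $[0,\infty)$
\begin{equation}\label{gb}
b\ge1,\qquad g=b^\sigma,\qquad\sigma gg''=g'^2,\qquad g(s)\ge1+s.
\end{equation}
Let $F(s)=\int_s^\infty dt/g(t)$. For $0<\e\le1$, define $\lambda_\e$ and $\Phi_\e$ by
$$\lambda_\e=\frac{\lambda}{1+\e},\qquad F(\Phi_\e(s))=\frac{F(s)+\e F(0)}{1+\e}.$$
Then $\Phi_\e$ is bounded, $\Phi_\e(0)=0$, and $\Phi_\e(s)\uparrow s$ as $\e\downarrow0$. Moreover $\lambda\Phi_\e'g=\lambda_\e g(\Phi_\e)$, and differentiating this identity shows that $\Phi_\e$ is concave. By the Kato type inequality of \cite[Lemma 2]{BCMR}, $U_\e=\Phi_\e(U)$ satisfies
$$-\Delta U_\e\ge\Phi_\e'(U)\,\lambda g(U)=\lambda_\e g(U_\e)$$
against nonnegative test functions in $C^2(\overline\Om)$ vanishing on $\p\Om$.

Let $u_\e$ solve \eqref{P} with $(\lambda_\e,U_\e)$ in place of $(\lambda,U)$. By comparison, $u_\e$ is global, smooth on $\overline\Om\times(0,\infty)$, and
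\begin{equation}\label{mono}
0\le u_\e\le U_\e\le U,\qquad\p_tu_\e\le0,\qquad u_\e\uparrow\um\;\;\mbox{as }\e\downarrow0.
\end{equation}
Indeed, the limit solves \eqref{P} by monotone convergence, and every solution of \eqref{P} lies above the Picard iterates for $u_\e$. Note also that $u_\e$ lies above the minimal solution of \eqref{E} with parameter $\lambda_\e$. Hence $\um\equiv U$ if $U$ is the extremal solution.

\medskip
Fix an exponent $r\in[2\sigma+1,N_*/2)$ and set
$$\gamma=\frac{r-1}{2\sigma}\in[1,1+\sigma^{-1/2}),\qquad k=\frac{\gamma^2}{2\gamma-1+\sigma^{-1}}<1.$$
Choose $\kappa>0$ with $(1+\kappa)k<1$. We measure the instability of $u_\e(t)$ by the smallest number $\Lambda_\e(t)\ge1$ such that
\begin{equation}\label{Lam}
\lambda_\e\int_\Om g'(u_\e(t))\psi^2\le(1+\kappa)\int_\Om|\nabla\psi|^2+\Lambda_\e(t)\int_\Om\psi^2,\qquad\forall\;\psi\in H^1_0(\Om).
\end{equation}
It is nonincreasing in $t$ and in $\e$, and it is bounded in $t$ for each $\e$.

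\begin{lem}\label{moser}
For $0<s<t$, we have $\|b(u_\e(t))\|_r\le C\big(\Lambda_\e(s)+(t-s)^{-1}\big)$.
\end{lem}

\noindent{\bf Proof.} Write $u=u_\e$ and $\Lambda=\Lambda_\e(s)$. Let $\Psi=g^\gamma-1$ and $\Xi=k\big(g^{2\gamma-1}g'-g'(0)\big)$. By \eqref{gb}, $\Xi'=\Psi'^2$, and both functions vanish at $0$. Set
$$Y(t)=\int_\Om\int_0^{u(x,t)}\Xi(\theta)\,d\theta\,dx,\qquad\mbox{so that}\quad0\le Y\le C\int_\Om b(u)^{r-1}.$$
Multiplying the equation by $\Xi(u)$ and taking $\psi=\Psi(u)$ in \eqref{Lam}, we get for $t\ge s$
\begin{align*}
Y'+\int_\Om|\nabla\Psi(u)|^2&\le k\lambda_\e\int_\Om g'g^{2\gamma},\\
\lambda_\e\int_\Om g'(g^\gamma-1)^2&\le(1+\kappa)\int_\Om|\nabla\Psi(u)|^2+\Lambda\int_\Om g^{2\gamma},
\end{align*}
where $g$ and $g'$ are evaluated at $u$. Now $g^{2\gamma}=b^{r-1}$, $g'g^{2\gamma}=g'(0)b^r$ and $g'g^\gamma=g'(0)b^{(r+1)/2}$. As $(1+\kappa)k<1$, Young's inequality yields
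\begin{equation}\label{ode}
Y'+c\int_\Om b(u)^r\le C\Lambda^r.
\end{equation}
In particular $Y'+cY^{r/(r-1)}\le C\Lambda^r$, whence $Y(t)\le C(\Lambda+(t-s)^{-1})^{r-1}$. We conclude by integrating \eqref{ode} over $(\frac{s+t}2,t)$, since $\int_\Om b(u)^r$ is nonincreasing in time.\qed

\medskip
The next estimate says that a very unstable approximation can survive only if it is extremely close to $U$.

\begin{lem}\label{amp}
For $s>0$ and $0<\tau\le1$,
$$\int_\Om\big(U-u_\e(s)\big)\delta\le\exp\Big(\frac C\tau-\tau\Lambda_\e(s+2\tau)\Big).$$
\end{lem}

\noindent{\bf Proof.} We may assume $\Lambda_\e(s+2\tau)>1$. For $\e'<\e$ and $t\ge s$, let $v(t)=u_{\e'}(t-s)-u_\e(t)$. By \eqref{mono} and convexity, $0\le v\le U$ and
\begin{equation}\label{lin}
v_t-\Delta v\ge\lambda_\e g'(u_\e)v.
\end{equation}
Let $m=\int_\Om v(s)\delta$, which is positive. By \cite{Z}, the Dirichlet heat kernel at time $\tau\le1$ is at least $e^{-C/\tau}\delta(x)\delta(y)$. Hence
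$$v(s+\tau)\ge S(\tau)v(s)\ge e^{-C/\tau}m\,\delta.$$
Take $\psi\in C_c^\infty(\Om)$ with $\|\psi\|_2=1$. Multiply \eqref{lin} by $\psi^2/v$ and integrate over $\Om\times(s+\tau,s+2\tau)$. Since $\int\psi^2\Delta v/v\ge-\int|\nabla\psi|^2$ and $\p_tu_\e\le0$,
\begin{align*}
\tau\int_\Om\Big(\lambda_\e g'(u_\e(s+2\tau))\psi^2-|\nabla\psi|^2\Big)&\le\int_\Om\psi^2\ln\frac{v(s+2\tau)}{v(s+\tau)}\\
&\le\frac C\tau-\ln m+\int_\Om h\psi^2,
\end{align*}
where $h=\ln(1+U)+|\ln\delta|\in L^N(\Om)$. By the H\"older and Sobolev inequalities,
$$\int_\Om h\psi^2\le\|h\|_N\|\psi\|_2\|\psi\|_{\frac{2N}{N-2}}\le\kappa\tau\int_\Om|\nabla\psi|^2+\frac C\tau.$$
Taking the supremum over $\psi$ gives $\tau\Lambda_\e(s+2\tau)\le C/\tau-\ln m$. As $\e'\to0$, $m$ tends to $\int_\Om(U-u_\e(s))\delta$.\qed

\begin{prop}\label{alt}
(i) If $\um\not\equiv U$, then $\sup_{t\ge t_0}\|b(\um(t))\|_r<\infty$ for every $t_0>0$.

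(ii) If $\um\equiv U$, there exist $L_j\to\infty$, $\lambda_j\le\lambda$ with $\lambda_j\to\lambda$, and functions $w_j\in H^2(\Om)\cap H^1_0(\Om)$, $z_j\ge0$, such that
\begin{gather}
0\le w_j\le U,\qquad-\Delta w_j=\lambda_jg(w_j)+z_j,\label{w1}\\
\|b(w_j)\|_r+\|z_j\|_2+\|w_j\|_{H^2}\le L_j^C,\label{w2}\\
\int_\Om(U-w_j+z_j)\delta\le\exp\big(-\tfrac12L_j^{2/3}\big).\label{w3}
\end{gather}
\end{prop}

\noindent{\bf Proof.} (i) If $\um(s)=U$ for some $s>0$, then $\um(s+\cdot)$ solves \eqref{P}, so $\um(s+\cdot)\ge\um$. Being nonincreasing in time, $\um$ is then constant. Therefore $\int_\Om(U-\um(s))\delta>0$ for all $s>0$. Lemma \ref{amp} with $\tau=s\le1$ bounds $\Lambda_\e(3s)$ uniformly in $\e$, and Lemma \ref{moser} gives the claim.

\smallskip
(ii) If $\Lambda_\e(1)$ is bounded, Lemma \ref{moser} gives $b(U)=b(\um(2))\in L^r(\Om)$. As $r\ge2\sigma$, we get $g(U)\in L^2(\Om)$, and we take $w_j=U$, $z_j=0$, $\lambda_j=\lambda$.

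Assume now that $\Lambda_\e(1)\to\infty$ as $\e\to0$. We select a time as in Borel's growth lemma. Let $T_0=1$ and $T_{i+1}=T_i-5\Lambda_\e(T_i)^{-1/3}$, and stop at the first $i$ with $\Lambda_\e(T_{i+1})\le2\Lambda_\e(T_i)$. Until then the steps decrease geometrically, so all these times exceed $\frac12$ when $\e$ is small. The process stops because $\Lambda_\e$ is bounded. With $T=T_i$, $L=\Lambda_\e(T)\ge\Lambda_\e(1)$ and $\tau=L^{-1/3}$, we have $\Lambda_\e(T-5\tau)\le2L$.

By Lemma \ref{moser} and \eqref{gb},
$$\|b(u_\e(t))\|_r\le CL,\qquad\|u_\e(t)\|_2\le\|g(u_\e(t))\|_2\le CL^\sigma\qquad\mbox{for }t\ge T-4\tau.$$
Let $z=-\p_tu_\e\ge0$ and $J=(T-3\tau,T-2\tau)$. The $L^2$ estimate for the heat equation gives $\int_J\|z\|_2^2\,dt\le CL^{2\sigma}/\tau$. Lemma \ref{amp} with $s=T-2\tau$ gives
$$\int_J\int_\Om z\delta\le\int_\Om\big(U-u_\e(T-2\tau)\big)\delta\le\exp\big(CL^{1/3}-L^{2/3}\big).$$
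Choose $t\in J$ at which both $\|z\|_2^2$ and $\int_\Om z\delta$ are at most three times their mean values on $J$. Along a sequence $\e_j\to0$, the functions $w_j=u_{\e_j}(t)$ and $z_j=z(t)$ satisfy \eqref{w1}--\eqref{w3} with $\lambda_j=\lambda_{\e_j}$ and $L_j=L$. The $H^2$ bound follows from the equation in \eqref{w1}.\qed

\medskip
In case (ii) we set
$$\rho_j=\exp(-L_j^{1/2}),$$
and we denote by $e_j$ any quantity bounded in absolute value by $C\exp(-cL_j^{2/3})$. Such a quantity remains of the same type when it is multiplied by a power of $L_j$ or of $1/\rho_j$. H\"older's inequality gives
$$\|z_j\|_1\le\|z_j\delta\|_1^{1/4}\|z_j\|_2^{3/4}\|\delta^{-2/3}\|_1^{3/8}=e_j.$$
By interpolation, $\|z_j\|_{2N/(N+2)}=e_j$. Then \eqref{w2} and the Sobolev inequality yield
\begin{equation}\label{zsmall}
\int_\Om z_j\big(1+w_j+|\nabla w_j|\big)=e_j.
\end{equation}
Let $G(s)=\int_0^sg$ and let $\nu$ be the outer normal. For a smooth vector field $X$ on $\overline\Om$, multiplying \eqref{w1} by $X\cdot\nabla w_j$ gives the Pohozaev identity
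\begin{multline}\label{poho}
\int_\Om\Big[\Big(\frac{|\nabla w_j|^2}2-\lambda_jG(w_j)\Big)\dv X-DX\nabla w_j\cdot\nabla w_j\Big]\\
+\frac12\int_{\p\Om}|\nabla w_j|^2X\cdot\nu=-\int_\Om z_jX\cdot\nabla w_j.
\end{multline}
The next lemma is the only place where $(H)$ is used.

\begin{lem}\label{energy}
If $\um\equiv U$ and $(H)$ holds, then $U\in H^1_{loc}(\Om)$.
\end{lem}

\noindent{\bf Proof.} If $\Om$ is star-shaped, say about $0$, let $\zeta\equiv1$. If $U$ is bounded near $\p\Om$, let $\zeta\in C_c^\infty(\Om)$, $0\le\zeta\le1$, be equal to $1$ on a compact set so large that $U$ is bounded near $\supp\nabla\zeta$. There the $w_j$ are superharmonic and uniformly bounded, so $\int_{\supp\nabla\zeta}|\nabla w_j|^2\le C$ by Caccioppoli's inequality.

In both cases, we use \eqref{poho} with $X=\zeta x$, and we test \eqref{w1} with $\zeta w_j$. This gives
$$\frac{N-2}2\int_\Om\zeta|\nabla w_j|^2\le N\lambda_j\int_\Om\zeta G(w_j)+C,\qquad\lambda_j\int_\Om\zeta w_jg(w_j)\le\int_\Om\zeta|\nabla w_j|^2+C.$$
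Since $g$ is supercritical, $NG(s)\le\theta\frac{N-2}2sg(s)+C$ for some $\theta<1$. Hence $\int_\Om\zeta|\nabla w_j|^2\le C$. Finally $w_j\to U$ in $L^1_{loc}(\Om)$ by \eqref{w3}.\qed

\section{Growth of the approximations at singular points}
Here we show that, on average, $b(w_j)$ is almost as large as $\rho_j^{-2}$ around every singular point.

\begin{prop}\label{lower}
Assume that $\um\equiv U$ and $U\in H^1_{loc}(\Om)$. Let $K\subset\Sigma$ be compact and $\beta<2$. Then, for $j$ large,
$$\avg_{B_{\rho_j}(x_0)}b(w_j)^r\ge\rho_j^{-\beta r},\qquad\forall\;x_0\in K.$$
\end{prop}

The two nonlinearities are treated separately. The constants below depend on $K$ but not on $x_0$.

\subsection{\it Case 1: $g(s)=e^s$}
We claim that
\begin{equation}\label{claim}
m(\rho):=\avg_{B_\rho(x_0)}U\ge(2-o(1))\ln\frac1\rho\quad\mbox{as }\rho\to0,\;\mbox{uniformly in }x_0\in K.
\end{equation}
This suffices. Indeed, the mean of $U-w_j$ on $B_{\rho_j}(x_0)$ is $e_j$ by \eqref{w3}, so Jensen's inequality shows that the mean of $e^{rw_j}$ is at least $\exp(rm(\rho_j)-1)$ for $j$ large.

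Fix $d\in(0,\frac12)$ and $\eta\in C_c^\infty(\Om)$ with $0\le\eta\le1$ and $\eta=1$ on the $2d$-neighborhood of $K$. Let $\Gamma(x,\tau)=(4\pi\tau)^{-N/2}e^{-|x|^2/4\tau}$. By \eqref{mono}, $u_\e(t)$ is superharmonic and lies below $U$. Hence $\int\nabla u_\e\cdot\nabla\big((U-u_\e)\zeta^2\big)\ge0$ for $\zeta\in C_c^\infty(\Om)$, which implies
$$\int_\Om\zeta^2|\nabla u_\e|^2\le C\int_\Om\big(\zeta^2|\nabla U|^2+U^2|\nabla\zeta|^2\big).$$
Since also $e^U\in L^1_{loc}(\Om)$, we obtain
\begin{equation}\label{unif}
\int_{\supp\eta}\big(|\nabla u_\e(t)|^2+e^{u_\e(t)}\big)\le C,\qquad\forall\;t>0,\;\e\in(0,1].
\end{equation}

\noindent{\it Step 1: a concentration point.} Let $x_0\in K$ and $0<\varrho<d$. On $\overline B_\varrho(x_0)\times[1-\varrho^2,1]$, set $D(x,t)=\varrho-\max\{|x-x_0|,\sqrt{1-t}\}$. As $u_\e(1)\uparrow U$ and $x_0\in\Sigma$, we can choose $\e$ such that the maximum of $D^4e^{u_\e}$ is at least $16$. Let it be attained at $(y,T)$, and put
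$$v=u_\e,\qquad s_1=v(y,T),\qquad\tau_1=e^{-s_1},\qquad R=\tfrac12D(y,T).$$
Then $\tau_1\le R^4$, so $s_1\ge4\ln(2/\varrho)>1$. On $B_R(y)\times[T-R^2,T]$ we have $D\ge R$, hence $e^v\le16/\tau_1$ there. For $0<\tau\le\tau_1$ we have $R^2\ge\sqrt\tau$, and \eqref{unif} gives
$$\int e^{v(x,T-\tau)}\eta^2\Gamma(x-y,\tau)\,dx\le\frac{16}{\tau_1}+C\tau^{-N/2}e^{-R^2/4\tau}\le\frac{16}{\tau_1}+C.$$
Now multiply the equation by $\eta^2\Gamma(x-y,T-t)$ and integrate over $T-\tau_1<t<T$. The terms containing derivatives of $\eta$ are supported in $\{|x-y|\ge d\}$ and are bounded. We get
\begin{equation}\label{start}
s_1=v(y,T)\le\int v(x,T-\tau_1)\,\eta^2\Gamma(x-y,\tau_1)\,dx+C.
\end{equation}

\noindent{\it Step 2: the weighted energy.} For $1\le s\le s_1$, let
$$V(\xi,s)=v(y+e^{-s/2}\xi,T-e^{-s})-s,\qquad\chi(\xi,s)=\eta(y+e^{-s/2}\xi).$$
Then $V_s=\Delta V-\frac12\xi\cdot\nabla V+\lambda_\e e^V-1$. With $d\mu=\Gamma(\xi,1)\,d\xi$, define
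$$A(s)=\int V\chi^2\,d\mu,\qquad E(s)=A(s)+\int\Big(\frac12|\nabla V|^2-\lambda_\e e^V\Big)\chi^2\,d\mu.$$
Differentiating, we find
\begin{align*}
A'&=\int V_s\chi^2\,d\mu+\int V(\chi^2)_s\,d\mu,\\
E'&=-\int V_s^2\chi^2\,d\mu-2\int V_s\chi\nabla\chi\cdot\nabla V\,d\mu+\int\Big(\frac12|\nabla V|^2-\lambda_\e e^V+V\Big)(\chi^2)_s\,d\mu.
\end{align*}
The derivatives of $\chi$ are bounded and supported in $\{|\xi|\ge de^{s/2}\}$, where the Gaussian weight is smaller than any power of $e^{-s}$. By \eqref{unif} and Young's inequality,
$$E'\le-\frac12\int V_s^2\chi^2\,d\mu+Ce^{-s},\qquad(A')^2\le2\int V_s^2\chi^2\,d\mu+Ce^{-s}.$$
Consequently
\begin{equation}\label{AE}
\int_1^{s_1}(A')^2\,ds\le4\big(E(1)-E(s_1)\big)+C.
\end{equation}

By \eqref{unif}, $E(1)\le C$. To bound $E(s_1)$ from below, note that $v_t\le0$ means $\lambda_\e e^V\le-\Delta V$. Hence
$$\lambda_\e\int e^V\chi^2\,d\mu\le\int\chi\nabla V\cdot\Big(2\nabla\chi-\frac12\chi\xi\Big)d\mu\le\frac12\int|\nabla V|^2\chi^2\,d\mu+C,$$
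that is, $E\ge A-C$. Moreover $A(s_1)\ge-C$ by \eqref{start}. So the right hand side of \eqref{AE} is bounded. As $A(1)\ge-1$, the Cauchy--Schwarz inequality gives $A(s)\ge-C\sqrt s$ on $[1,s_1]$.

\medskip
\noindent{\it Step 3: conclusion.} Since $v\le U$ and $s\big(1-\int\chi^2d\mu\big)\le C$, Step 2 yields
$$\int U\eta^2\,\Gamma(x-y,e^{-s})\,dx\ge s-C\sqrt s,\qquad1\le s\le s_1.$$
Let $\varrho\to0$. Then $y\to x_0$ and $s_1\to\infty$, so this inequality holds with $y=x_0$ for all $s\ge1$.

As $U$ is superharmonic, its means on the spheres centered at $x_0$ with radius in $[\rho,d]$ do not exceed $m(\rho)$. Splitting the integral at $|x-x_0|=\rho$ and $|x-x_0|=d$, we get
$$\int U\eta^2\,\Gamma(x-x_0,\tau)\,dx\le\big(1+C\rho^N\tau^{-N/2}\big)m(\rho)+C.$$
The choice $e^{-s}=\tau=\rho^2\ln(1/\rho)$ proves \eqref{claim}.\qed

\subsection{\it Case 2: $g(s)=(1+s)^p$}
Let
$$V=1+U,\qquad W_j=1+w_j,\qquad a=\frac12-\frac1{p+1},\qquad n=N-\frac1a>0.$$
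Since $V\in H^1_{loc}$ and $-\Delta V=\lambda V^p$, testing with truncations of $V$ shows that $V\in L^{p+1}_{loc}$ and that
\begin{equation}\label{test}
\int|\nabla V|^2\phi=\lambda\int V^{p+1}\phi+\frac12\int V^2\Delta\phi,\qquad\forall\;\phi\in C_c^\infty(\Om).
\end{equation}
The same identity holds for $(W_j,\lambda_j)$, with the extra term $\int z_jW_j\phi$. By \eqref{w3} and dominated convergence, $W_j\to V$ in $L^{p+1}_{loc}$. These identities and \eqref{zsmall} then show that $W_j\to V$ strongly in $H^1_{loc}$. Passing to the limit in \eqref{poho}, we see that $V$ is {\it stationary}:
\begin{equation}\label{stat}
\int\Big[\Big(\frac{|\nabla V|^2}2-\frac{\lambda V^{p+1}}{p+1}\Big)\dv X-DX\nabla V\cdot\nabla V\Big]=0,\qquad\forall\;X\in C_c^\infty(\Om;\R^N).
\end{equation}
We can thus use the following result of Pacard \cite{Pa2}.

\begin{lem}\label{pacard}
Let $p>\frac{N+2}{N-2}$. There exists $\e_0=\e_0(N,p,\lambda)>0$ with the following property. If $V\in H^1\cap L^{p+1}(B_\rho(x_0))$ is a positive stationary solution of $-\Delta V=\lambda V^p$, and $\int_{B_\rho(x_0)}(|\nabla V|^2+V^{p+1})\le\e_0\rho^n$, then $V$ is bounded near $x_0$.
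\end{lem}

By \eqref{test} and H\"older's inequality, if $\rho^{-n}\int_{B_\rho}V^{p+1}$ is small, then so is $\rho^{-n}\int_{B_{\rho/2}}|\nabla V|^2$. Fix $\rho_0\le1$ with $2\rho_0<{\rm dist}(K,\p\Om)$. Lemma \ref{pacard} gives
\begin{equation}\label{dens}
\int_{B_\rho(x_0)}V^{p+1}\ge c\rho^n,\qquad\forall\;x_0\in K,\;0<\rho\le\rho_0.
\end{equation}

To transfer \eqref{dens} to $W_j$, we prove a monotonicity formula for the defect
$$\omega_j=\lambda V^{p+1}-\lambda_jW_j^{p+1}\ge0.$$
Let $v_j=V-W_j$ and let $K'$ be the closed $2\rho_0$-neighborhood of $K$. Interpolation between $L^1$ and $L^{p+1}$ gives $\|v_j\|_{L^2(K')}=e_j$. Subtract from \eqref{test} and \eqref{stat} the corresponding identities for $W_j$, with $\phi$ and $X$ supported in $K'$. In the cross terms, which are bilinear in $\nabla W_j$ and $\nabla v_j$, integrate by parts to remove the derivative from $v_j$. By \eqref{w2} and \eqref{zsmall},
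\begin{gather}
\Big|\int(|\nabla v_j|^2-\omega_j)\phi\Big|\le e_j\|\phi\|_{C^2},\label{d1}\\
\Big|\int\Big[\Big(\frac{|\nabla v_j|^2}2-\frac{\omega_j}{p+1}\Big)\dv X-DX\nabla v_j\cdot\nabla v_j\Big]\Big|\le e_j\|X\|_{C^2}.\label{d2}
\end{gather}
Let $\varphi$ be smooth and nonincreasing, with $\varphi=1$ on $[0,1]$ and $\varphi=0$ on $[2,\infty)$. For $\rho\le\rho_0$, set
$$\phi_\rho=\varphi(|x-x_0|/\rho),\qquad X=(x-x_0)\phi_\rho,\qquad I(\rho)=\int\omega_j\phi_\rho.$$
Then $\dv X=N\phi_\rho-\rho\p_\rho\phi_\rho$ and $DX\nabla v_j\cdot\nabla v_j\le\phi_\rho|\nabla v_j|^2$. Using \eqref{d2}, and \eqref{d1} with $\phi=\dv X$ and with $\phi=\phi_\rho$, we get
$$a(NI-\rho I')\le I+e_j\rho^{-2},\qquad\mbox{hence}\quad(\rho^{-n}I)'\ge-e_j\rho^{-n-3}.$$
Integrating over $(\rho_j,\rho_0)$,
$$\rho_j^{-n}I(\rho_j)\le\rho_0^{-n}\int_{K'}\omega_j+e_j\to0.$$
Together with \eqref{dens}, this shows that $\int_{B_{\rho_j}(x_0)}W_j^{p+1}\ge c\rho_j^n$ for $j$ large. Now $b(w_j)=W_j^{p-1}$, $(p-1)r\ge p+1$ and $N-n=\frac{2(p+1)}{p-1}$. By Jensen's inequality, the mean of $b(w_j)^r$ on $B_{\rho_j}(x_0)$ is at least $c\rho_j^{-2r}$. Proposition \ref{lower} is proved.\qed

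\section{Instability of singular solutions to \eqref{E}}
Assume $(H)$ and $\um\equiv U$. By Lemma \ref{energy}, Proposition \ref{lower} applies to any compact set $K\subset\Sigma$. Take a maximal family of disjoint balls of radius $\rho_j$ centered in $K$, and let $n_j$ be their number. By \eqref{w2}, and since $L_j=(\ln\rho_j)^2$,
\begin{equation}\label{count}
n_j\le C\rho_j^{\beta r-N}\int_\Om b(w_j)^r\le C|\ln\rho_j|^C\rho_j^{\beta r-N}\qquad\mbox{for $j$ large}.
\end{equation}
The parameters $\beta<2$ and $r<N_*/2$ can be chosen so that $\beta r$ is as close to $N_*$ as we wish.

\medskip
\noindent{\bf Proof of Theorem \ref{t2}.} Suppose that $\um\equiv U$. The balls of doubled radius cover $K$, so \eqref{count} gives $\mathcal H^s(K)=0$ for all $s>N-\beta r$. As $\Sigma$ is a countable union of compact sets, $\dim\Sigma\le N-N_*$. This contradicts the hypothesis.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{t1}.} Since $N<N_*$, we can take $\beta r>N$. If $\um\equiv U$, then \eqref{count} gives $n_j\to0$, which is absurd for $K=\{x_0\}\subset\Sigma$. Hence $\um\not\equiv U$.

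By Proposition \ref{alt}(i), $g'(u_\e(t))$ is bounded in $L^r(\Om)$ for $t\ge t_0$, uniformly in $\e$, and $r>N/2$. By \eqref{gb}, $u_\e(t)$ is then bounded in $L^2(\Om)$. Convexity gives
$$\p_tu_\e-\Delta u_\e\le\lambda+\lambda g'(u_\e)u_\e.$$
The standard $L^2$--$L^\infty$ estimate for linear heat equations with a potential in $L^\infty_tL^r_x$, $r>N/2$, bounds $u_\e$ uniformly for $t\ge2t_0$. So $\um$ is bounded and classical for positive times. The inequalities $S(t)U\le\um(t)\le U$ give the convergence as $t\to0$.

As $t\to\infty$, $\um(t)$ decreases to a classical solution $u_\infty$ of \eqref{E}. Let $\mu_1$ and $\phi_1>0$ be the first Dirichlet eigenvalue and eigenfunction of $-\Delta-\lambda g'(u_\infty)$, and let $y(t)=\int_\Om(\um(t)-u_\infty)\phi_1$. By convexity, $y'\ge-\mu_1y$. Moreover $y(0^+)>0$ because $U$ is unbounded, and $y(t)\to0$ as $t\to\infty$. Hence $\mu_1>0$.

Let $u_\lambda$ be the minimal solution of \eqref{E}. Then $h=u_\infty-u_\lambda\ge0$ satisfies $-\Delta h\le\lambda g'(u_\infty)h$. Therefore $\mu_1\int_\Om h\phi_1\le0$, that is, $u_\infty=u_\lambda$.\qed

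\section{Failure of instability for a general convex nonlinearity}
Here we prove Theorem \ref{t3}. The solution is a tower of bumps of the same height. Each bump is so much thinner than the previous one that removing it has almost no effect for a long time.

\subsection{\it The bump}
Let $\theta$ be smooth and convex, with $\theta=0$ on $(-\infty,0]$ and $\theta(s)=s-1$ on $[2,\infty)$. Let $V_h$ be the radial solution of $-\Delta V_h=\theta(V_h)$ with $V_h(0)=h$. As $h\to\infty$, $V_h/h$ converges locally to the radial solution of $-\Delta V=V_+$, $V(0)=1$, which changes sign. Fix $h$ so large that $V_h$ changes sign. Then $V_h$ is decreasing, and $V_h=-a+c|\xi|^{2-N}$ for $|\xi|$ large, with $a>0$. Set
$$\phi=V_h+a,\qquad\vartheta(s)=\theta(s-a),\qquad M_j=1+j\phi(0).$$
Thus $\vartheta(\phi)$ has compact support, and $\phi$ is its Newtonian potential.

Given positive numbers $A_j$, define
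$$g_0(s)=e^s,\qquad g_{j+1}(s)=g_j(s)+A_j\vartheta(s-M_j),\qquad g=\lim_{j\to\infty}g_j.$$
We have $g=g_j$ on $(-\infty,M_j]$. So $g$ is smooth, increasing and convex, and $g\ge e^s$. The numbers $\ell_j=g'(M_j)\ge1$ increase with $j$, and $\ell_j$ depends only on $A_0,\dots,A_{j-1}$. Let $U_j$ be the radial solution of
$$-\Delta U_j=g_j(U_j)\;\;\mbox{in }\R^N,\qquad U_j(0)=M_j.$$
It is decreasing, so it also solves $-\Delta U_j=g(U_j)$.

\begin{lem}\label{glue}
Fix $A_0,\dots,A_{j-1}$ and a ball $B$ centered at $0$. As $A_j\to\infty$, we have $U_{j+1}\to U_j$ in $H^1(B)$ and locally uniformly in $\overline B\setminus\{0\}$, and $\Delta U_{j+1}\to\Delta U_j$ in $L^1(B)$.
\end{lem}

\noindent{\bf Proof.} Write $A=A_j$ and $\phi_A(\xi)=U_{j+1}(\xi/\sqrt A)-M_j$. Since $0<g_j(U_{j+1})\le g_j(M_{j+1})$, we have
$$-\Delta\phi_A=\vartheta(\phi_A)+O(1/A),\qquad\phi_A(0)=\phi(0).$$
Hence $\phi_A\to\phi$ locally uniformly. As $\phi_A$ is decreasing, $\vartheta(\phi_A)$ is supported in a fixed ball for $A$ large, and it converges uniformly to $\vartheta(\phi)$.

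Let $P$ be the Newtonian potential of $A\vartheta(U_{j+1}-M_j)$. By scaling,
$$P(0)\to\phi(0),\qquad0\le P(x)\le C(1+\sqrt A|x|)^{2-N},\qquad\int_{\R^N}\big(|\nabla P|^2+|\Delta P|\big)\le CA^{1-N/2}.$$
The radial function $Y=U_{j+1}-P$ solves $-\Delta Y=g_j(Y+P)$, and $Y(0)\to M_j$. As $g_j$ is Lipschitz on $(-\infty,M_{j+1}]$, the integral form of the radial equation gives, for $\rho$ up to the radius of $B$,
$$|Y-U_j|(\rho)\le|Y(0)-M_j|+C\int_0^\rho s\big(|Y-U_j|+P\big)\,ds.$$
By Gronwall's lemma, $Y\to U_j$ uniformly in $B$. Then $\Delta Y\to\Delta U_j$ boundedly and a.e., so $\nabla Y\to\nabla U_j$ uniformly. The lemma follows.\qed

\subsection{\it The tower}
Since $U_0\to-\infty$ at infinity, there is a ball $B=B_{R_0}(0)$ with $U_0(R_0)<-1$. We proceed by induction. Once $U_j$ is known, choose $0<r_j<2^{-j}R_0$, smaller than the previous radii, with $U_j(r_j)\ge M_j-\frac12$. Then use Lemma \ref{glue} to choose $A_j$ such that
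$$\|U_{j+1}-U_j\|_{H^1(B)}+\|\Delta(U_{j+1}-U_j)\|_{L^1(B)}+\sup_{r_j\le|x|\le R_0}|U_{j+1}-U_j|\le2^{-j-2}e^{-j\ell_j}.$$
The sequence $U_j$ converges to a radial nonincreasing function $U\in H^1(B)$, and
\begin{equation}\label{close}
\|U-U_j\|_{H^1(B)}+\sup_{r_j\le|x|\le R_0}|U-U_j|\le\tfrac12e^{-j\ell_j}.
\end{equation}
The functions $g(U_j)=-\Delta U_j$ converge in $L^1(B)$, so $-\Delta U=g(U)$ in $B$. Moreover $U$ is continuous outside the origin, $U(r_j)\ge M_j-1$ and $U(R_0)<0$. Therefore $U(R)=0$ for some $R\in(0,R_0)$. In $\Om=B_R(0)$, $U$ is a weak solution of \eqref{E} with $\lambda=1$, it belongs to $H^1_0(\Om)$, and $\Sigma=\{0\}$.

\medskip
Let $u$ be any solution of \eqref{P}. For $j$ large we have $r_j<R$, so $|U_j(R)|\le e^{-j\ell_j}$ by \eqref{close}. The function $W_j=U_j-|U_j(R)|$ satisfies $W_j\le M_j$ in $\Om$, $W_j\le0$ on $\p\Om$, and
$$-\Delta W_j\le g(W_j)+\ell_je^{-j\ell_j}.$$
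Since $g$ is increasing and $g'\le\ell_j$ on $(-\infty,M_j]$, we have $g(W_j)-g(u)\le\ell_j(W_j-u)_+$. The maximum principle and the integral equation for $u$ then give
$$\big(W_j-u(t)\big)_+\le S(t)(W_j-U)_++\ell_j\int_0^tS(t-s)\Big[\big(W_j-u(s)\big)_++e^{-j\ell_j}\Big]ds.$$
By \eqref{close} and Gronwall's lemma,
$$\big\|\big(W_j-u(t)\big)_+\big\|_1\le C(1+\ell_jt)\,e^{(t-j)\ell_j}\to0\qquad\mbox{as }j\to\infty.$$
As $W_j\to U$ in $L^1(\Om)$, we conclude that $u(t)\ge U$ for every $t>0$. Hence $\um\equiv U$, and Theorem \ref{t3} is proved.\qed

\end{document}
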